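\documentclass{amsart}
\usepackage{amssymb}

\def\Q{{\mathbf Q}}
\def\Z{{\mathbf Z}}
\def\F{{\mathbf F}}
\def\L{{\mathbf L}}
\def\P{{\mathbf P}}
\def\Sn{{\mathbf S}_n}
\def\Gal{\mathrm{Gal}}
\def\End{\mathrm{End}}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\PSL{\mathrm{PSL}}
\def\Sp{\mathrm{Sp}}
\def\fchar{\mathrm{char}}
\def\fs{{\mathfrak s}}
\def\fh{{\mathfrak h}}
\def\fd{{\mathfrak d}}
\def\ft{{\mathfrak t}}
\def\ov{\overline}
\def\la{\langle}
\def\ra{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title[Hyperelliptic jacobians and congruence subgroups]{Hyperelliptic jacobians, projective linear Galois groups and congruence subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

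\begin{document}
\maketitle

\section{Introduction}

In \cite{Z1} Zarhin studied the jacobian $J(C_f)$ of the curve
$$C_f: y^2=f(x)$$
in characteristic $\ne 2$, where $f$ has degree $n=(q^m-1)/(q-1)$ and its Galois group contains $\L_m(q):=\PSL_m(\F_q)$, with $q$ odd and $m>2$. He proved that $\End(J(C_f))=\Z$, unless $m$ is odd and $J(C_f)$ is supersingular. Later he removed this exception and showed, for $(m,q)\ne(4,3)$, that the $2$-adic Galois image contains an open subgroup of $\Sp_{2g}(\Z_2)$, where $g=\dim J(C_f)$ \cite[Th.~2.4]{Z2}. That proof determines the Lie algebra of the image and does not exhibit an open subgroup. (Endomorphisms for even $q$ are treated in \cite{Z3}.)

Explicit open subgroups are known when transvections are available. If $\Gal(f)=\Sn$ then the image contains the principal congruence subgroup of level $8$, by a theorem of Yelton \cite{Y2}. Related results may be found in \cite{BK}, \cite{LSTX}, \cite{Y1}. No element of $\L_m(q)$ acts as a transvection on the points of order $2$.

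Here we prove that the hypotheses of \cite{Z1} force the image to contain the principal congruence subgroup of level
$$16 \ \text{ if } q\equiv 1 \pmod 4, \qquad 32 \ \text{ if } q\equiv 3\pmod 4,$$
and that this level is {\sl best possible for every pair} $(m,q)$. Thus the optimal bound does not grow with the genus. For odd $m$ we also find the largest possible index of the image.

We work with squares and commutators in the congruence filtration, as in \cite[Ch.~IV]{Serre} and \cite{Y2}. The role of transvections is played by certain idempotents attached to the points of the projective space; we obtain them by averaging the square of a lifted involution over a unipotent group. The bounds for degrees of representations used in \cite{Z1}, \cite{Z2} are not needed. The extremal examples are the generic projective polynomials of Abhyankar \cite{Ab}.

\section{Main results}
\label{mainr}

Let $K$ be a field with $\fchar(K)\ne2$ and absolute Galois group $\Gal(K)$. Let $f\in K[x]$ be separable of degree $n\ge 5$, and let $T$ be the $2$-adic Tate module of $J(C_f)$ with its unimodular Weil pairing $\la\ ,\ \ra$. We write $\Gamma(2^j)$ for the kernel of reduction modulo $2^j$ in $\Sp(T)$, and $H_f$ for the intersection of $\Sp(T)$ with the image of $\Gal(K)$.

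From now on $m>2$ is an integer, $q$ is a power of an odd prime, and
$$n=\frac{q^m-1}{q-1},\qquad N=\frac{n(n-1)}{q(q+1)}$$
are the numbers of points and lines in $\P^{m-1}(\F_q)$.

\begin{thm}
\label{level}
Suppose that $\deg(f)=n$ and $\Gal(f)$ has a subgroup isomorphic to $\L_m(q)$. Then $H_f\supset\Gamma(32)$. If $q\equiv1\pmod4$ then $H_f\supset\Gamma(16)$.
\end{thm}

\begin{thm}
\label{index}
Suppose, in addition, that $m$ is odd. Then $[\Gamma(2):H_f\cap\Gamma(2)]\le 2^e$, where
$$e=(n-1)^2-(q-1)N+\begin{cases} n&\text{if } q\equiv1\pmod4,\\ N+1&\text{if } q\equiv3\pmod4.\end{cases}$$
\end{thm}

\begin{thm}
\label{sharp}
For every pair $(m,q)$ there is a polynomial $f$ of degree $n$ over a number field, and also one over a function field over $\bar\F_q$, such that $\Gal(f)=\L_m(q)$ and:
\begin{enumerate}
\item[(i)] $H_f\not\supset\Gamma(8)$ if $q\equiv1\pmod4$;
\item[(ii)] $H_f\not\supset\Gamma(16)$ if $q\equiv3\pmod4$;
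\item[(iii)] $[\Gamma(2):H_f\cap\Gamma(2)]=2^e$ if $m$ is odd.
\end{enumerate}
\end{thm}

For even $m$ we determine the optimal level but not the optimal index.

\begin{cor}
Under the assumptions of Theorem \ref{level}, $\End(J(C_f))=\Z$, and every point of order $2^j\ge 32$ on $J(C_f)$ has degree at least $2^{2g(j-5)}$ over $K$.
\end{cor}

\begin{proof}
An endomorphism is defined over a finite extension of $K$, so it commutes with an open subgroup of $\Sp(T)$ and is a scalar. The $\Gamma(32)$-orbit of a primitive vector $v\in T$ is $v+32T$.
\end{proof}

\begin{rem}
\label{reduce}
A proper subgroup of $\L_m(q)$ of index $\le n$ is the stabilizer of a point or of a hyperplane \cite{Coop}, \cite{Maz}. So in Theorems \ref{level} and \ref{index} we may identify the set of roots with a projective space on which $\L_m(q)$ acts in the standard way. Since $\L_m(q)$ is perfect, it lies in the reduction of $H_f$ modulo $2$. It therefore suffices to prove these theorems for an arbitrary closed subgroup $H\subset\Sp(T)$ whose reduction is $\L_m(q)$.
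\end{rem}

Theorems \ref{level} and \ref{index} are proved in \S\ref{lower}, and Theorem \ref{sharp} in \S\ref{final}.

\section{Permutation modules and projective spaces}
\label{permute}

Let $W$ be an $\F_q$-vector space with basis $\tau_1,\dots,\tau_m$. Put $B=\P(W)$ and $G=\PSL(W)$. The letters $\ell,k$ denote lines of $B$, the letter $\pi$ denotes a plane, and $\ov{ab}$ is the line through $a\ne b$.

We view the elements of $P=\F_2^B$ as subsets of $B$ and put $\la v,w\ra=|v\cap w|\bmod 2$. Let $P^0$ be the space of even subsets. The lines lie in $P^0$ and span it, because the lines of $\pi$ through $a$ add up to $\pi+a$. All the lines of $\pi$, which are odd in number, add up to $0$. Put $V=P^0$ for odd $m$ and $V=P^0/\{0,B\}$ for even $m$. Then $V=T/2T$ as a symplectic $G$-module \cite[Ch.~IIIa]{Mum}.

On each of $T,V,P$ we identify the tensor $u\otimes w$ with the operator $v\mapsto\la v,w\ra u$, and we put
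$$u\cdot w=u\otimes w+w\otimes u.$$
The symplectic Lie algebra $\fs$ of $V$ is the space of symmetric tensors. It is spanned by the $v\otimes v$, and for $X\in\fs$ we have
\begin{equation}
\label{bracket}
[X,v\otimes v]=Xv\cdot v,\qquad [X,u\cdot w]=Xu\cdot w+u\cdot Xw.
\end{equation}
We call $X$ {\sl alternating} if $\la Xv,v\ra=0$ for all $v$. The alternating tensors are the sums of tensors $u\cdot w$. They form a copy of $\Lambda^2V$, and $v\otimes v\mapsto v$ identifies the quotient of $\fs$ by it with $V$. Let $\fd$ be the span of the $u\cdot w$ with $\la u,w\ra=0$. By \eqref{bracket}, $[X,\fs]\subset\fd$ for alternating $X$.

A symmetric tensor on $P^0$ is a symmetric $B\times B$ matrix with zero row sums. We identify it with the {\sl graph} on $B$ given by its off-diagonal entries. Thus $(a+b)\otimes(a+b)$ is an edge, $\ell\otimes\ell$ is the complete graph on $\ell$, and the number of edges of $u\cdot w$ is $\la u,w\ra$ modulo $2$. The map from graphs onto $\fs$ is bijective for odd $m$. For even $m$ its kernel is spanned by $B\otimes B$ and the $B\cdot w$, $w\in P^0$.

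For $c\in B$ let $X_c$ be the union of the complete graphs on the sets $\ell\setminus\{c\}$, where $\ell\ni c$. All its degrees are even, so it is alternating. As an operator,
$$(1+X_c)c=c,\qquad (1+X_c)a=\ov{ac}+c\quad(a\ne c).$$
In particular, $X_c\ell=0$ if $c\in\ell$. For $S\subset B$ put $X_S=\sum_{c\in S}X_c$.

\begin{lem}
\label{brackets}
\begin{enumerate}
\item[(i)] $[X_c,X_d]=\ov{cd}\cdot(c+d)$ for $c\ne d$, and $[X_\pi,X_d]=0$ for $d\in\pi$.
\item[(ii)] If $\sum_\ell\ell\cdot w_\ell=0$ in $\fs$, where $w_\ell\subset\ell$ is even, then each $w_\ell$ is $0$ or $\ell$. So the tensors $\ov{cd}\cdot(c+d)$ span a space of dimension $(q-1)N$.
\item[(iii)] If $X_S=0$ in $\fs$ then $S=0$ or $S=B$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Put $\ell=\ov{cd}$. The operator $(1+X_c)(1+X_d)$ sends a point $a\notin\ell$ to the complement of $\ell$ in the plane spanned by $a$ and $\ell$. It sends $a\in\ell\setminus\{d\}$ to $c$, and $d$ to $\ell+c$. This gives the first formula. Hence
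\begin{equation}
\label{XS}
[X_S,X_d]=\sum_{\ell\ni d}\ell\cdot\sum_{c\in S\cap\ell}(c+d).
\end{equation}
For $S=\pi\ni d$ each inner sum is $0$ or $\ell$, and $\ell\cdot\ell=0$.

(ii) The graph $\ell\cdot w_\ell$ is the complete bipartite graph on $w_\ell$ and $\ell\setminus w_\ell$. Different lines have no common edge, which settles the case of odd $m$. For even $m$ the sum is a graph $B\cdot w+\varepsilon B\otimes B$. It has an even number of edges in a collinear triple, so $\varepsilon=0$. Then $w\cap\ell$ is $w_\ell$ or $\ell+w_\ell$. Thus $w$ is orthogonal to all lines, and $w\in\{0,B\}$.

(iii) By \eqref{XS} and (ii), each set $\ell\setminus\{d\}$ is contained in $S$ or disjoint from it.
\end{proof}

Let $\ft\subset\fd$ be the span of all $[X_x,\ov{cd}\cdot(c+d)]$. The next definition is modelled on these brackets, but applies to forms that need not be symmetric.

\begin{defn}
A bilinear form $F$ on $P^0$ is {\sl balanced} if
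$$\delta_F(x;c,d):=F(X_x\ell,c+d)+F(\ell,X_x(c+d))=0$$
for all points $x$ and $c\ne d$, where $\ell=\ov{cd}$.
\end{defn}

If $x$ and $\ell$ span a plane $\pi$ then this condition reads
\begin{equation}
\label{bal}
F(\pi+x,c+d)=F(\ell,\ov{xc}+\ov{xd}).
\end{equation}

We need two kinds of examples. For a line $k$ let
$$\omega_k(v,w)=\#\{(a,b)\mid a\in v\cap k,\ b\in w\cap k,\ a\ne b\}\bmod 2.$$
This is the polar form of the quadratic form $\epsilon_k(v)=\binom{|v\cap k|}{2}\bmod 2$.

Next, let $\lambda:\F_q^*\to\F_2$ be the nontrivial homomorphism. Choose a vector $v_a\in W$ representing each point $a$ and a bivector $o_k\in\Lambda^2W$ representing each line $k$. Define a bilinear form on $P$ by
$$F(a,a)=0,\qquad F(a,b)=\lambda\bigl((v_a\wedge v_b)/o_{\ov{ab}}\bigr)\quad (a\ne b).$$
We call its restriction to $P^0$ a {\sl Paley form}. It does not depend on the $v_a$, and multiplying $o_k$ by a nonsquare adds $\omega_k$ to it. On $P^0$ we have
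\begin{equation}
\label{paley}
F(v,w)+F(w,v)=\lambda(-1)\la v,w\ra,\qquad F(v,v)=\lambda(-1)\tbinom{|v|}{2}.
\end{equation}

\begin{lem}
\label{balanced}
The forms $\omega_k$ and the Paley forms are balanced.
\end{lem}

\begin{proof}
Consider $\omega_k$. If $x\in\ell$ then $X_x\ell=0$, the set $w=X_x(c+d)$ is an even subset of $\ell$, and $\omega_k(\ell,w)=0$. If $x\notin\ell$ then we have to check that
$$\omega_k(\pi+x,c)+\omega_k(\ell,\ov{xc})$$
does not depend on $c\in\ell$. Both terms are $0$ if $k\not\subset\pi$, and both are $1$ if $k=\ell$. For any other $k$ the terms are $1,0$ when $c\in k$ and $x\notin k$, and $0,1$ otherwise.

It follows that $\delta_F$ is the same for all Paley forms $F$, so it is $\GL(W)$-invariant. If $x\notin\{c,d\}$, choose $c'\in\ell\setminus\{x,c,d\}$. The triples $(x;c,d)$, $(x;d,c')$, $(x;c',c)$ lie in one orbit, and the three values of $\delta_F$ add up to $0$. Hence they vanish. The case $d=x$ follows by linearity, since $X_x\ell=0$ and $c+x$ differs from $\ell$ by a sum of pairs in $\ell\setminus\{x\}$.
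\end{proof}

The following converse is needed only for Theorem \ref{index}.

\begin{lem}
\label{converse}
The space of balanced alternating forms has dimension $N+1$ if $q\equiv1\pmod4$ and dimension $N$ if $q\equiv3\pmod4$.
\end{lem}

\begin{proof}
Let $F$ be such a form. Let $x,x',c,c'$ be distinct points of a line and $z$ a point off it. Adding \eqref{bal} for the four triples $(x;c,z),\dots,(x';c',z)$, we get
$$F(x+x',c+c')=F(\ov{zc}+\ov{zc'},\ov{zx}+\ov{zx'}).$$
So the left side is invariant under perspectivities and is a function $\rho$ of the cross-ratio. Put $\rho(1)=0$. Taking $x=0$, $x'=\infty$, we see that $\rho:\F_q^*\to\F_2$ is a homomorphism. Thus $\rho=0$ or $\rho=\lambda$.

Permute $x',c,c'$ cyclically. The three values of $F$ add up to $0$, since $F$ is alternating, and the three cross-ratios have product $-1$. So $\rho=\lambda$ requires $q\equiv1\pmod4$. In that case a Paley form is alternating and has $\rho=\lambda$. It remains to show that the $\omega_k$ are a basis of the forms with $\rho=0$.

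Let $\rho=0$, fix a plane $\pi$ and put $\hat x=\pi+x$ for $x\in\pi$. Then $D(x,x')=F(x+x',\hat c)$ does not depend on $c\in\ov{xx'}\setminus\{x,x'\}$. Given a triangle $x,x',x''$ in $\pi$, take a line $\ell\subset\pi$ missing its vertices. Add \eqref{bal} for the three vertices, with $c,d$ the points where the adjacent sides meet $\ell$. We get
$$D(x,x')+D(x',x'')+D(x'',x)=0.$$
Using a fourth point, we get the same for collinear triples. Hence $D(x,x')=\phi(x)+\phi(x')$ for some function $\phi$. Therefore $F(\hat x,\hat c)+\phi(x)+\phi(c)$ depends only on the line $k=\ov{xc}$; call it $\psi(k)$. Then $F=\sum\psi(k)\omega_k$ on even subsets of $\pi$. In particular $\psi(k)=F(a+b,a+c)$ for distinct $a,b,c\in k$, so $\psi(k)$ is unique and independent of $\pi$. An alternating form on $P^0$ is determined by its values on the pairs $(a+b,a+c)$, and each such pair lies in a plane. This ends the proof.
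\end{proof}

\section{Proof of Theorems \ref{level} and \ref{index}}
\label{lower}

Let $H\subset\Sp(T)$ be a closed subgroup with reduction $G$. For $j\ge1$ the {\sl leading term} of $1+2^jA\in\Gamma(2^j)$ is $A\bmod2$. This identifies $\Gamma(2^j)/\Gamma(2^{j+1})$ with $\fs$. The leading terms of $H\cap\Gamma(2^j)$ form a $G$-submodule $\fh_j\subset\fs$. Taking commutators and squares, we obtain
$$[\fh_i,\fh_j]\subset\fh_{i+j},\qquad \fh_j\subset\fh_{j+1}\quad(j\ge2).$$
Since $H$ is closed, $H\supset\Gamma(2^j)$ as soon as $j\ge2$ and $\fh_j=\fs$.

Let $U\subset\SL(W)$ be the upper unitriangular group; its order is odd. Put
$$\sigma=\mathrm{diag}(-1,-1,1,\dots,1),\qquad \ell_0=\P(\F_q\tau_1+\F_q\tau_2).$$

\begin{lem}
\label{h1}
We have $X_S\in\fh_1$ for every even $S$, and $\ov{cd}\cdot(c+d)\in\fh_2$ for all $c\ne d$.
\end{lem}

\begin{proof}
Let $M$ be the graph whose edges are the pairs $\{a_i,b_i\}$ transposed by $\sigma$. The vectors $a_i+b_i\in V$ are linearly independent and pairwise orthogonal, so they have pairwise orthogonal lifts $v_i\in T$. Then $\sigma_0=1+\sum v_i\otimes v_i$ is a symplectic lift of $\sigma$, and $\sigma_0^2$ has leading term $M$. The group $H$ contains $\gamma\sigma_0$ for some $\gamma\in\Gamma(2)$. Squaring it, we get
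$$M+A+\sigma A\in\fh_1$$
for some graph $A$. We now sum the $U$-translates of this element.

Every $U$-orbit $O$ of unordered pairs of points contains a pair represented either by $\{\tau_i,\tau_j\}$ or by $\{\tau_j+\mu\tau_i,\tau_j-\mu\tau_i\}$, where $i<j$ and $\mu\ne0$. Such a pair is $\sigma$-stable, and $\sigma$ normalizes $U$. So $\sigma O=O$, and the $U$-translates of $A+\sigma A$ add up to $0$.

Since $|O|$ is odd, $O$ contains an odd number of $\sigma$-stable pairs. The ordered pairs above $O$ form two $U$-orbits. If $\sigma$ interchanges them then all these stable pairs are edges of $M$; otherwise none is. The first case occurs exactly for pairs of the second type with $i\le2<j$. So the sum of the $U$-translates of $M$ consists of the pairs $a,b\notin\ell_0$ such that $\ov{ab}$ meets $\ell_0$. This graph is $X_{\ell_0}$. Since $G$ is transitive on lines and the lines span $P^0$, the first assertion follows.

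For the second, take a plane $\pi\ni c,d$. By Lemma \ref{brackets}(i), $[X_{\pi+c},X_{\pi+d}]=\ov{cd}\cdot(c+d)$.
\end{proof}

\begin{lem}
\label{h3}
For every line $\ell$ there are even subsets $u,u'\subset\ell$ and $A,A'\in\fs$ with
$$\ell\otimes\ell+[A,\ell\cdot u']+[A',\ell\cdot u]\in\fh_3.$$
In particular, $\ell\otimes\ell\in\fh_3+\fd$.
\end{lem}

\begin{proof}
Let $\ell=\P(W')$, and let $R$ be the group of linear maps that are trivial on $W'$ and on $W/W'$. It is an abelian subgroup of $G$ of odd order. By the Schur--Zassenhaus theorem we may lift it to a subgroup of $H$. For $a\in\ell$ let $p_a\in\End(T)$ be the average of those $r\in R$ for which $(r-1)W\subset a$. The $p_a$ are commuting self-adjoint idempotents. The corresponding average on $P$ fixes the points of $\ell$ and sends $x\notin\ell$ to $\ov{xa}+a$. Hence on $V$
$$X_{a+b}=p_a+p_b+\ell\cdot(a+b)\qquad(a,b\in\ell).$$

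Take distinct $a,b,c\in\ell$ and put $u=a+b$, $u'=a+c$. The pairing on $T^R$ is unimodular. So $\ell,u,u'$ have lifts $\tilde\ell,\tilde u,\tilde u'\in T^R$ with $\la\tilde\ell,\tilde u\ra=\la\tilde\ell,\tilde u'\ra=0$. The elements
$$\gamma_0=(1-2p_a)(1-2p_b)(1+2\tilde\ell\cdot\tilde u),\qquad
\gamma_0'=(1-2p_a)(1-2p_c)(1+2\tilde\ell\cdot\tilde u')$$
of $\Gamma(2)$ commute with $R$ and have leading terms $X_u,X_{u'}$. Moreover,
$$\gamma_0\gamma_0'-\gamma_0'\gamma_0=8\la\tilde u',\tilde u\ra\,\tilde\ell\otimes\tilde\ell,$$
and $\la\tilde u',\tilde u\ra$ is odd.

Fixed points lift under a coprime action. So by Lemma \ref{h1} there are $\gamma,\gamma'\in H\cap\Gamma(2)$ that commute with $R$ and have the same leading terms $X_u,X_{u'}$. Let $A,A'$ be the leading terms of $\gamma_0^{-1}\gamma,\ \gamma_0'^{-1}\gamma'\in\Gamma(4)$. They commute with $R$, hence with $p_a,p_b,p_c$. Therefore
$$\gamma\gamma'-\gamma'\gamma\equiv8\bigl(\ell\otimes\ell+[A,\ell\cdot u']+[A',\ell\cdot u]\bigr)\pmod{16},$$
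and the group commutator of $\gamma,\gamma'$ has the required leading term.
\end{proof}

\begin{lem}
\label{h4}
There is $\Delta\in\fs/\fh_4$ such that $u\cdot w\equiv\la u,w\ra\Delta$ for all $u,w\in V$. It spans $\fs/\fh_4$, and it vanishes if $q\equiv1\pmod4$.
\end{lem}

\begin{proof}
For distinct $a,b,c$ the graph $(a+b)\cdot(a+c)$ is the triangle on $a,b,c$. Let $\Delta_{abc}$ be its class modulo $\fh_4$. Suppose that $a,b,c,d\in\pi$ and no three of them are collinear. Then $\ov{ab}$ and $\ov{cd}$ meet in a fifth point, and \eqref{bracket} gives
$$[\ov{ab}\cdot(a+b),\ \ov{cd}\cdot(c+d)]=(a+b)\cdot(c+d).$$
By Lemma \ref{h1} this lies in $\fh_4$, i.e., $\Delta_{abc}=\Delta_{abd}$.

For arbitrary $c,d\in\pi\setminus\ov{ab}$, at least $(q-2)^2>0$ points of $\pi\setminus\ov{ab}$ avoid the lines joining $c,d$ to $a,b$. So again $\Delta_{abc}=\Delta_{abd}$. Hence all noncollinear triples in $\pi$ have the same class. A collinear triangle is the sum of three noncollinear ones, so it has this class too. Planes with a common line therefore give the same class, and so do all planes. Call it $\Delta$. The first assertion follows by bilinearity.

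Now $\fd\subset\fh_4$. By Lemma \ref{h3}, the map $Q(v)=v\otimes v\bmod\fh_4$ vanishes on lines. It satisfies $Q(v+w)=Q(v)+Q(w)+\la v,w\ra\Delta$. So all its values are multiples of $\Delta$, and $\Delta$ spans $\fs/\fh_4$. Applying $Q$ to the sum of the lines of a plane, we get $\binom{q^2+q+1}{2}\Delta=0$. This coefficient is odd if $q\equiv1\pmod4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{level}]
By Lemma \ref{h4}, it remains to find an element of $\fh_5$ of class $\Delta$. Take distinct points $a,b,c$ fixed by $\sigma$ and a point $d\ne\sigma d$. Let $v_1,\dots,v_4\in T$ lift $a+d$, $a+\sigma d$, $a+b$, $a+c$. Both $\la v_1,v_2\ra$ and $\la v_3,v_4\ra$ are odd. So $H$ contains an element
$$\gamma\equiv1+16(v_1\cdot v_2+v_3\cdot v_4+2A)\pmod{64}$$
with $A$ symmetric. Let $\tilde\sigma\in H$ lift $\sigma$, and write
$$\tilde\sigma v_1=v_2+2w_1,\quad \tilde\sigma v_2=v_1+2w_2,\quad \tilde\sigma v_3=v_3+2w_3,\quad \tilde\sigma v_4=v_4+2w_4.$$
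Since $\tilde\sigma$ preserves the pairing modulo $4$, the number $\la w_1,v_1\ra+\la v_2,w_2\ra$ is odd and $\la w_3,v_4\ra+\la v_3,w_4\ra$ is even. The element $\tilde\sigma\gamma\tilde\sigma^{-1}\gamma^{-1}\in\Gamma(32)$ has leading term
$$w_1\cdot v_1+v_2\cdot w_2+w_3\cdot v_4+v_3\cdot w_4+\sigma A+A.$$
Its class is $\Delta$, because $G$ acts trivially on $\fs/\fh_4$.
\end{proof}

For Theorem \ref{index} we use the following result of James \cite[Chs.~11 and 13]{James}. Let $\Lambda$ be the space of $\F_2$-valued functions on the lines of $B$, where $m\ge 4$. Let $\Lambda_1$ be the $n$-dimensional subspace of functions $k\mapsto\la\phi,k\ra+\varepsilon$ with $\phi\in P$, $\varepsilon\in\F_2$. Then every $\GL(W)$-submodule of $\Lambda$ either lies in $\Lambda_1$ or contains the Specht module $\Lambda_1^\perp$, of dimension $N-n$.

\begin{proof}[Proof of Theorem \ref{index}]
The index equals $\prod_j[\fs:\fh_j]$, and $\dim\fs=\binom n2$. By Lemmas \ref{brackets} and \ref{h1}, $\dim\fh_1\ge n-1$ and $\dim\fh_2\ge(q-1)N$. In view of Lemma \ref{h4} and Theorem \ref{level}, we have to show that $\fh_3$ has codimension at most $N$ if $q\equiv3$, and at most $n$ if $q\equiv1\pmod4$. Since $X_B=0$ and $n$ is odd, every $X_x$ lies in $\fh_1$. So $\ft\subset\fh_3$.

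{\bf The case of} $q\equiv3\pmod4$. By Lemma \ref{converse}, $\ft$ has codimension $N$ among the alternating tensors. By Lemma \ref{h3}, $\fh_3$ maps onto the quotient $V$ of $\fs$. This gives the bound.

{\bf The case of} $q\equiv1\pmod4$. Now $\ft$ has codimension $N+n$ in $\fs$, and we need $\dim(\fh_3/\ft)\ge N$. Attach to a graph the parities of its numbers of edges in the lines, and its diagonal. This map $\fs\to\Lambda\oplus V$ kills $\ft$, by Lemma \ref{balanced}.

Take the element of Lemma \ref{h3} for $\ell_0$ and sum its $U$-translates. The resulting graph lies in $\ell_0\otimes\ell_0+\fd$, so it has an odd number of edges. By \eqref{bracket}, all its edges meet $\ell_0$. Let $(\psi,\ell_0)$ be its image, and let $Y$ be the $G$-module generated by this image. It suffices to prove that $\dim Y\ge N$. Summation over all lines gives a map $Y\to\F_2\oplus V$. Its image contains $(1,k)$ for every line $k$, so it is onto and $\dim Y\ge n$. If $m=3$ then $n=N$ and we are done.

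Let $m\ge5$. The $U$-orbits of lines are stable under all diagonal matrices, so $Y$ is a $\GL(W)$-module. Suppose that $\psi(k)=\la\phi,k\ra+\varepsilon$. Summing over the lines of a plane disjoint from $\ell_0$, we get $\varepsilon=0$. Each point lies on an even number of lines, so $\sum_k\psi(k)=0$, which is false. Hence $\psi\notin\Lambda_1$, and $\dim Y\ge N-n$ by James's theorem. The kernel of $Y\to\F_2\oplus V$ is then a submodule of $\Lambda$ of dimension at least $N-2n>n$. By the same theorem its dimension is at least $N-n$. Thus $\dim Y\ge N$.
\end{proof}

\section{Projective polynomials and their monodromy}
\label{proj}

Regard $\tau_1,\dots,\tau_m$ as indeterminates. Put $L=\bar\F_q(\tau_1,\dots,\tau_m)$, $K=L^{\SL(W)}$ and
$$f(x)=\prod_{a\in B}(x-\alpha_a)\in K[x],\qquad\alpha_a=v_a^{q-1},$$
where $v_a\in W\subset L$ represents $a$ (cf.\ \cite{Ab}). Then $\Gal(f)=G$. Up to a factor in $\F_q^*$,
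\begin{equation}
\label{diff}
\alpha_a-\alpha_b=\prod_{c\in\ov{ab}\setminus\{a,b\}}v_c.
\end{equation}

Let $H=H_f$, and let $\Pi\subset H$ be the image of $\Gal(L)$. The center of $\SL(W)$ has order $r=\gcd(m,q-1)$, which divides $n$. Its fixed field is $L_0(\tau_1^r)$, where $L_0=\bar\F_q(\tau_2/\tau_1,\dots,\tau_m/\tau_1)$. Over this fixed field we may divide $x$ by $\tau_1^{q-1}$ and $y$ by $\tau_1^{n(q-1)/2}$, obtaining a curve defined over $L_0$. Hence $\Pi=H\cap\Gamma(2)$. We write $\Pi_2=[\Pi,\Pi]$ and $\Pi_3=[\Pi,\Pi_2]$; all commutator subgroups are understood to be closed.

For a subspace $S=\P(W')\subset B$, consider the valuation of $L$ given by the order of vanishing along the common zeros of $W'$. Since $\Pi$ is a pro-$2$-group, the image of an inertia group is procyclic. Let $z_S\in\Pi$ generate it. We have $z_B=1$, because the valuation for $B$ is trivial on $L_0$.

Let $S\ne B$ and let $t$ be a uniformizer. By \eqref{diff}, the residue classes of the roots are $S$ and the sets $S'\setminus S$, where $S'$ is a subspace containing $S$ as a hyperplane. Within a class $\Sigma$ all differences have the same valuation $h$. It is $q-1$ for $\Sigma=S$ and $1$ otherwise. After adjoining $\sqrt t$ we get a semistable model in the usual way (cf.\ \cite{DDMM}). Its special fiber has a central component, given by reducing $y^2=f(x)$. It also has a component $C_\Sigma$ for each class with $|\Sigma|>1$, given by the substitution
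$$x=\alpha_{a}+t^hx_1,\qquad y=t^{h|\Sigma|/2}y_1\qquad(a\in\Sigma).$$
The curve $C_\Sigma$ meets the central component once if $|\Sigma|$ is odd and twice if $|\Sigma|$ is even. The element $z_S$ acts as the hyperelliptic involution on the $C_\Sigma$ with $\Sigma\ne S$, which we call {\sl tails}, and trivially on the other components.

\begin{lem}
\label{gens}
\begin{enumerate}
\item[(i)] $z_c^2=z_\pi^2=1$ for every point $c$ and plane $\pi$. The leading term of $z_c$ is $X_c$.
\item[(ii)] The $z_c$ generate $\Pi$ topologically. The map $c\mapsto z_c$ identifies $P/\{0,B\}$ with $\Pi/\Pi_2$, the class of $z_S$ is $S$, and $\Pi\cap\Gamma(4)=\Pi_2$.
\item[(iii)] $\Pi_2/\Pi_3$ has exponent $2$, and the square of an element of $\Pi$ modulo $\Pi_3$ depends only on its class in $\Pi/\Pi_2$. If $S$ is a plane or $S=B$ then $\prod_{\ell\subset S}z_\ell^2\in\Pi_3$.
\end{enumerate}
\end{lem}

\begin{proof}
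(i) For a point or a plane all the classes are odd. So the dual graph is a tree, $T$ is the orthogonal sum of the Tate modules of the components, and $z_S$ acts on them by signs. For $S=\{c\}$ the leading term is the orthogonal projection onto the span of the even subsets of the sets $\ell\setminus\{c\}$, $\ell\ni c$. This projection is $X_c$.

(ii) By \eqref{diff}, the curve has good reduction on affine $m$-space outside the hyperplanes $v_c=0$. So every quadratic character of $\Pi$ comes from a square root of $\prod_{c\in S'}v_c$ for some $S'\subset B$. Its value on $z_S$ is $(-1)^{|S\cap S'|}$. Hence the involutions $z_c$ generate $\Pi$, the group $\Pi/\Pi_2$ is a quotient of $P$, and $z_S$ has class $S$. In particular $B$ maps to $0$. The remaining claims follow from Lemma \ref{brackets}(iii).

(iii) The first two claims hold because $\Pi$ is generated by involutions. Modulo $\Pi_3$, the square of an element of class $S$ is the product of the $[z_c,z_d]$ over all pairs in $S$. Each pair lies on exactly one line, so $\prod_{\ell\subset S}z_\ell^2\equiv z_S^2=1$.
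\end{proof}

\begin{prop}
\label{eight}
Each line $\ell$ has a lift $\nu_\ell\in T$ such that
$$z_\ell^2=1+4(q-1)\eta_\ell\,\nu_\ell\otimes\nu_\ell,\qquad\eta_\ell\in\Z_2^*,$$
and $\Pi\cap\Gamma(8)$ lies in the group generated by $\Pi_3$ and the groups $1+8\Z_2\,\nu_\ell\otimes\nu_\ell$.
\end{prop}

\begin{proof}
Fix $\ell$; after a change of basis, $\ell=\ell_0$. Let $E$ be an algebraic closure of $\F_q(\tau_3,\dots,\tau_m)$. Embed $L$ in $E(\xi)((t))$ by $\tau_1=t$, $\tau_2=t\xi$, and let $D_\ell\subset\Pi$ be the image of the Galois group of this field. We may take $z_\ell\in D_\ell$. It is central in $D_\ell$, since $E$ contains all roots of unity. A product $\prod_{c\in S'}v_c$ is a square in $E(\xi)((t))$ only if $S'\cap\ell=\emptyset$. So the image of $D_\ell$ in $\Pi/\Pi_2$ contains every point of $\ell$.

The dual graph has one cycle, formed by the two nodes on $C_\ell$. Each of them has thickness $2(q-1)$ with respect to $\sqrt t$. Let $\nu=\nu_\ell$ be the vanishing cycle. The formula for $z_\ell^2$ is the Picard--Lefschetz formula, and the $D_\ell$-module $\nu^\perp/\Z_2\nu$ is the sum of the Tate modules of the components \cite{SGA}. The reduction of $\nu^\perp$ contains $a+b$ whenever $a,b$ are both on $\ell$ or both off $\ell$. So $\nu$ lifts $\ell$. Let $T_\ell\subset\nu^\perp$ be the preimage of the Tate module of $C_\ell$. Its reduction consists of the even subsets of $\ell$.

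The group $D_\ell$ acts on these pieces as follows.
\begin{itemize}
\item The central component and the two nodes are defined over $E$. So $D_\ell$ fixes $\nu$ and the Tate module of this component.
\item The branch points of $C_\ell$ may be taken to be $1$ and $(\xi+\mu)^{q-1}=(\xi^q+\mu)/(\xi+\mu)$, $\mu\in\F_q$. So $C_\ell$ is a quadratic twist of $y^2=x^q-x$, and $D_\ell$ acts on its Tate module by $\pm1$.
\item A tail has the form $y^2=\mathrm{const}\cdot\prod(x-\mu)$, where $\mu$ runs over $\F_q+\F_q\xi$. This additive group of odd order acts by translations. Each of its nontrivial characters occurs once in the Tate module, and the trivial one does not occur, as one sees on the points of order $2$. The action of $D_\ell$ commutes with the translations, so it is abelian.
\end{itemize}
In $(T/T_\ell)\otimes\Q_2$ the central element $z_\ell$ splits off the tails, and the rest is an extension of one trivial module by another. Thus $D_\ell'=[D_\ell,D_\ell]$ acts trivially on $\nu$, on $\nu^\perp/\Z_2\nu$ and on $T/T_\ell$. Its elements therefore have the form
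$$1+\nu\cdot w+s\,\nu\otimes\nu,\qquad w\in T_\ell,\ s\in\Z_2,$$
and taking $w$ defines a homomorphism $D'_\ell\to T_\ell/\Z_2\nu$. The leading terms of $D_\ell'\subset\Gamma(4)$ are alternating, so they have the form $\ell\cdot u$ with even $u\subset\ell$. All such terms occur, by Lemma \ref{brackets}(i). By Nakayama's lemma, the image of the homomorphism is $4(T_\ell/\Z_2\nu)$. Hence every element of $D_\ell'\cap\Gamma(8)$ is the product of the square of an element of $D'_\ell$, which lies in $\Pi_3$, and an element of $1+8\Z_2\,\nu\otimes\nu$.

Finally, every pair of points lies on a line, so each $\gamma\in\Pi_2$ is congruent modulo $\Pi_3\subset\Gamma(8)$ to a product $\prod_\ell\gamma_\ell$ with $\gamma_\ell\in D_\ell'$. If $\gamma\in\Gamma(8)$ then each $\gamma_\ell\in\Gamma(8)$, by Lemma \ref{brackets}(ii).
\end{proof}

For the group $H$ of this section we conclude that
\begin{equation}
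\label{graded}
\dim\fh_1=n-1,\qquad \dim\fh_2=(q-1)N,\qquad \fh_3\subset\ft+\sum_\ell\F_2\,\ell\otimes\ell.
\end{equation}

\section{Proof of Theorem \ref{sharp}}
\label{final}

We first treat the polynomial of \S\ref{proj}. A quadratic form $Q$ on $V$ defines a linear form on $\fs$ by $v\otimes v\mapsto Q(v)$. By \eqref{graded}, this linear form kills $\fh_3$ if $Q$ vanishes on lines and its polar form is balanced.

{\bf Proof of (i)}. Let $q\equiv1\pmod4$. Fix $x\in B$, and let $Q(v)$ be the parity of the number of edges of $X_x$ inside $v\in P^0$. Its polar form is $\la X_xv,w\ra=\sum_{k\ni x}\omega_k(v,w)$, which is balanced. Since $\binom q2$ is even, $Q$ vanishes on lines. For even $m$ we also have $Q(B)=0$ and $X_xB=0$. So $Q$ is a nonzero quadratic form on $V$ that kills $\fh_3$, and $H\not\supset\Gamma(8)$.

{\bf Proof of (ii)}. Let $q\equiv3\pmod4$. We construct a homomorphism $\Gamma(8)\to\Z/4\Z$ that kills $H\cap\Gamma(8)$ but not $\Gamma(16)$.

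{\sl Step 1: admissible forms.} Call a bilinear form $\beta:T\times T\to\Z_2$ {\sl admissible} if $\beta(v,w)-\beta(w,v)=\la v,w\ra$ and its reduction, pulled back to $P^0$, is a Paley form. By \eqref{paley}, every Paley form $F$ that descends to $V$ has an admissible lift.

Such an $F$ exists. Only even $m$ needs an argument. Then $4$ divides $n$, so $F(B,B)=0$ and $F(B,\cdot)=\la v,\cdot\ra$ for some $v\in P^0$. Since $\omega_k(B,\cdot)=\la k,\cdot\ra$ and the lines span $P^0$, we can add forms $\omega_k$ to $F$ so that $v=0$. Then also $F(\cdot,B)=0$.

Viewing an admissible $\beta$ as a linear form on $T\otimes T=\End(T)$, we obtain a homomorphism
$$\Phi_\beta:\Gamma(8)\to\Z/4\Z,\qquad 1+8A\mapsto\beta(A).$$
If $v$ lifts a two-element set then $\Phi_\beta(1+16\,v\otimes v)=2$, by \eqref{paley}. So $\Phi_\beta$ does not kill $\Gamma(16)$.

{\sl Step 2: $\Phi_\beta$ kills $\Pi_3$.} If $\gamma\in\Gamma(2)$ has alternating leading term $X$ then
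$$\beta(\gamma v,\gamma v)-\beta(v,v)\equiv2\la Xv,v\ra\equiv0\pmod4.$$
So $\Phi_\beta$ is invariant under conjugation by $\Pi$ and by $\Gamma(4)$. Therefore $\Phi_\beta([\gamma,\gamma'])$ is additive in $\gamma\in\Pi$ and in $\gamma'\in\Gamma(4)$, and it vanishes for $\gamma'\in\Gamma(8)$. By Lemmas \ref{gens} and \ref{brackets}(i), it suffices to treat $\gamma=z_x$ and $\gamma'=1+4\,v\cdot w$, where $v,w$ are orthogonal lifts of $\ov{cd}$ and $c+d$. In this case $(v\cdot w)^2=0$, so
$$\gamma\gamma'\gamma^{-1}\gamma'^{-1}\equiv1+4(\gamma v\cdot\gamma w-v\cdot w)\pmod{32}.$$
The value of $\Phi_\beta$ is $\beta(\gamma v,\gamma w)-\beta(v,w)=2\delta_F(x;c,d)$, which is $0$ by Lemma \ref{balanced}.

{\sl Step 3: the values on lines.} By \eqref{paley}, $\beta(\nu_\ell,\nu_\ell)$ is even. Put
$$\theta_\beta(\ell)=\tfrac12\beta(\nu_\ell,\nu_\ell)\bmod2.$$
By Proposition \ref{eight}, it remains to find $\beta$ with $\theta_\beta=0$. Since $(q-1)/2$ is odd, $\Phi_\beta(z_\ell^2)=2\theta_\beta(\ell)$. Lemma \ref{gens}(iii) now gives
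\begin{equation}
\label{sum}
\sum_{\ell\subset S}\theta_\beta(\ell)=0\quad\text{if $S$ is a plane or $S=B$.}
\end{equation}

Let $\beta'$ be another admissible form. Then $\beta'-\beta$ is symmetric and reduces to a sum of forms $\omega_k$. So $\frac12(\beta'-\beta)(v,v)\bmod2$ is the corresponding sum of the $\epsilon_k$ plus a linear form on $P^0$. Each $\epsilon_k$ vanishes on lines, because $\binom{q+1}2$ is even. Hence, if $\sum\ell_i=0$ in $P$, then $\sum\theta_\beta(\ell_i)$ does not depend on $\beta$.

For $\gamma\in H$ the form $\beta'(v,w)=\beta(\gamma v,\gamma w)$ is admissible. The element $\gamma z_\ell\gamma^{-1}$ has leading term $X_{\gamma\ell}$, hence class $\gamma\ell$. So $\theta_{\beta'}(\ell)=\theta_\beta(\gamma\ell)$ by Lemma \ref{gens}(iii). Thus
\begin{equation}
\label{inv}
\sum\theta_\beta(\gamma\ell_i)=\sum\theta_\beta(\ell_i)\quad\text{if $\gamma\in G$ and $\textstyle\sum\ell_i=0$.}
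\end{equation}

{\sl Step 4: $\theta_\beta$ extends to a linear form on $V$.} For $a\in\pi$ put $\chi_\pi(a)=\sum_{a\in\ell\subset\pi}\theta_\beta(\ell)$, and extend $\chi_\pi$ linearly to subsets of $\pi$. By \eqref{sum}, $\chi_\pi(\ell)=\theta_\beta(\ell)$ for $\ell\subset\pi$.

Suppose that distinct planes $\pi,\pi'$ contain $a\ne b$. Then $\chi_\pi(a+b)+\chi_{\pi'}(a+b)$ is the sum of $\theta_\beta$ over a family of lines with sum $0$. The group $G$ is transitive on such quadruples $(a,b,\pi,\pi')$, so by \eqref{inv} this number is a constant. Taking three planes through $\ov{ab}$, we see that the constant is $0$. Since any three points are coplanar, the $\chi_\pi$ glue to a linear form $\chi$ on $P^0$ that extends $\theta_\beta$. For even $m$ the sum of all lines is $B$, so $\chi(B)=0$ by \eqref{sum}. Thus $\chi$ is defined on $V$.

Lift $\chi$ to a linear form $\tilde\chi:T\to\Z_2$. The form $\beta(v,w)+2\tilde\chi(v)\tilde\chi(w)$ is admissible and has $\theta=0$. This proves (ii).

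{\bf Proof of (iii)}. Let $m$ be odd. If $q\equiv1\pmod4$ then $\ft$ has codimension $N+n$ in $\fs$, so $\fh_3$ has codimension at least $n$ by \eqref{graded}. If $q\equiv3\pmod4$ then the $N$ independent forms $\epsilon_k$ kill $\fh_3$, and $\fh_4\ne\fs$ by (ii). Together with \eqref{graded}, this shows that the index is at least $2^e$. By Theorem \ref{index}, it equals $2^e$.

{\bf Number fields}. By a theorem of A'Campo \cite{AC}, the geometric monodromy group of the family of curves $C_f$, with $f$ a complex monic polynomial of degree $n$, is the full preimage of $\Sn$ in $\Sp_{2g}(\Z)$. By Hilbert's irreducibility theorem, there is $f\in\Q[x]$ of degree $n$ whose Galois image modulo $32$ contains the full preimage of $\Sn$ in $\Sp_{2g}(\Z/32\Z)$. The group $H$ considered above contains $\Gamma(32)$, and we may identify $H/\Gamma(32)$ with a subgroup of this preimage. Over the fixed field of that subgroup, $\Gal(f)=G$ and $H_f\subset H$. So (i) and (ii) hold for $H_f$, and (iii) follows from Theorem \ref{index}. This ends the proof of Theorem \ref{sharp}.

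\begin{ex}
Let $\deg(f)=13$ and $\Gal(f)\supset\L_3(3)$. Then the $2$-adic Galois image of the six-dimensional jacobian $J(C_f)$ contains $\Gamma(32)$ and meets $\Gamma(2)$ in a subgroup of index at most $2^{132}$. The polynomial of \S\ref{proj}, which has the form $x^{13}+c_1x^4+c_2x+c_3$ in characteristic $3$, attains both bounds.
\end{ex}

\end{document}
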